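\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\density}{volfrac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ricci}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\hbc}{HBC}
\DeclareMathOperator{\hc}{HSC}
\DeclareMathOperator{\curv}{Curv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\let\epsilon=\varepsilon

\begin{document}

\title[Curvatures of random complex submanifolds: a short proof]{A short proof of the curvature estimates \\ for random complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

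\begin{abstract}
Ancona and Gayet proved that the holomorphic bisectional curvature of a random complex submanifold of large degree and codimension $r$ in a projective $n$-fold is negative on most of its volume, provided that $3r\geq 2n-1$. They obtained a polynomial rate, and analogous results for the holomorphic sectional, Ricci and scalar curvatures. We give one short proof of the four estimates, with the same exponents and in the same generality. It uses no Bergman kernel asymptotics, no discriminants and no estimate for tubes around algebraic sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a K\"ahler manifold of complex dimension $n$, with curvature tensor $R$. Two unit vectors $X,Y\in T_xM$ have \emph{holomorphic bisectional curvature}
$$\hbc_M(X,Y)=R(X,JX,Y,JY).$$
From it one obtains the \emph{holomorphic sectional}, \emph{Ricci} and \emph{scalar} curvatures, which we normalize as in~\cite{AG}. If $(e_i)$ is a unitary basis of $T_xM$, then
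$$\hc_M(X)=\hbc_M(X,X),\qquad \ricci_M(X)=\sum_i\hbc_M(X,e_i),\qquad \scal_M=\sum_{i,j}\hbc_M(e_i,e_j).$$
A complex submanifold of $M$ will always carry the induced metric.

\subsection{Probabilistic setting}
We work with the Gaussian model of~\cite{SZ}, twisted by a vector bundle. Assume that $M$ is projective and that $g=\omega(\cdot,J\cdot)$, where $\omega>0$ is the curvature form of a Hermitian holomorphic line bundle $(L,h)$. Thus
\begin{equation}\label{omega}
\omega=\frac{1}{2i\pi}\partial\bar\partial\log|e|_h^2
\end{equation}
for every local holomorphic frame $e$ of $L$. Let $(E,h^E)$ be a Hermitian holomorphic vector bundle of rank $r$. We write $\|s\|$ for the $L^2$ norm of a section of $E\otimes L^d$, taken with respect to $h^E\otimes h^d$ and $\omega^n/n!$. On
$$H_d:=H^0(M,E\otimes L^d)$$
we put the probability measure $\mu_d$ whose density is proportional to $e^{-\|s\|^2/2}$. For large $d$, the zero set $Z(s)$ is almost surely a complex submanifold of dimension
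$$m:=n-r.$$

\begin{example}[Random polynomials]
Take $M=\C\mathbb P^n$, $L=\mathcal O(1)$ with the Fubini--Study metric, and $E$ trivial with its standard metric. Then $Z(s)$ is cut out by $r$ independent homogeneous polynomials of degree $d$, each with the unitarily invariant Gaussian law.
\end{example}

\subsection{Statement of the main results}
Let $\curv$ be one of the four curvatures. For a compact complex submanifold $Z$, let $\density(\curv_Z<-a)$ be the proportion of the volume of $Z$ occupied by the points at which $\curv_Z<-a$ in all directions. The result we reprove is the main theorem of~\cite{AG}.

\begin{theorem}[Ancona--Gayet]\label{main}
Let $n\geq 2$ and $1\leq r\leq n-1$, and let $M$, $(L,h)$ and $(E,h^E)$ be as above. There exist $C>0$ and $d_0$ such that
$$\forall d\geq d_0,\ \forall a>0,\qquad \mathbb E_{\mu_d}\left[\density(\curv_{Z(s)}<-a)\right]\geq 1-C\left(\frac{a+C}{d}\right)^{\kappa}$$
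in each of the following cases:
\begin{enumerate}
\item (holomorphic bisectional curvature) $\curv=\hbc$, $3r\geq 2n-1$ and $\kappa=3r-2n+2$;
\item (holomorphic sectional curvature) $\curv=\hc$, $2r\geq n$ and $\kappa=2r-n+1$;
\item (Ricci curvature) $\curv=\ricci$ and $\kappa=r(n-r)-(n-r-1)$;
\item (scalar curvature) $\curv=\scal$ and $\kappa=\frac12r(n-r)(n-r+1)$.
\end{enumerate}
\end{theorem}

Since $C$ and $d_0$ do not depend on $a$, one may let $a=a_d$ be any positive sequence. Note that $\kappa\geq1$ in all four cases. The consequences drawn in~\cite{AG} follow at once.

\begin{corollary}[Concentration and almost sure convergence]\label{coro}
In each case of Theorem~\ref{main}, the following holds.
\begin{enumerate}
\item If $0<\theta\leq1$ and $0<\eta<\theta\kappa$, then $\density(\curv_{Z(s)}<-d^{1-\theta})>1-d^{-\eta}$ with probability tending to $1$. In particular, such submanifolds exist for all large $d$.
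\item If $\kappa>1$ and $s_d$ has law $\mu_d$, then $\density(\curv_{Z(s_d)}<-1)\to1$ almost surely.
\end{enumerate}
\end{corollary}

Let us compare our proof with that of~\cite{AG}, the only other one we know. We keep its starting point. The Gauss equation turns the curvature condition into an inequality between the first two derivatives of $s$, the Kac--Rice formula reduces the problem to one point, and Wirtinger's theorem gives the volume of $Z(s)$. Most of the work in~\cite{AG} goes into two further steps, and we do without both.
\begin{enumerate}
\item In~\cite{AG}, the law of the $2$-jet of $s$ is compared with that of the Bargmann--Fock field, through the near-diagonal expansion of the Bergman kernel and its derivatives~\cite{MM} and a comparison of connections. But no limit is needed: an \emph{upper bound} for the density of the ordinary Taylor coefficients in a holomorphic chart is enough. It follows from Cauchy's inequality and one application of the basic $L^2$ estimate for $\bar\partial$, see Lemma~\ref{jet}.
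\item In~\cite{AG}, the first three exponents come from three discriminant varieties. One bounds their codimensions, computes the distance to each of them, and applies the theorem of Basu and Lerario~\cite{BL} on tubes around singular algebraic sets. Here all four exponents come from one union bound over a finite set of directions, see Lemma~\ref{net}.
\end{enumerate}

Both techniques are classical. Correcting a cut-off polynomial into a holomorphic section is the peak section method of H\"ormander and Tian~\cite{Tian}, see also~\cite{Donaldson}. Gayet and Welschinger applied it to random submanifolds~\cite{GW}, and Hedenmalm and Xie recently used it in place of kernel expansions in a deterministic problem on curves~\cite{HX}. A union bound over a net is the usual way to bound the least singular value of a tall random matrix, see for instance~\cite{LPRT}. Our count of equations and directions is a metric version of the codimension count of Mohsen~\cite{Mohsen}, who constructed complete intersections that are negatively curved everywhere, under stronger conditions on $(n,r)$. Finally, our argument gives only bounds, so it does not recover the exact limits obtained for curves in surfaces in~\cite{AG2}.

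Throughout, $C$ denotes a positive constant which may change from line to line. Constants, and the meaning of ``$d$ large'', depend only on $M$, $(L,h)$ and $(E,h^E)$.

\section{Symmetric bilinear maps and a union bound}

Let $\sym(n,r)$ be the space of symmetric complex bilinear maps $\C^n\times\C^n\to\C^r$. Linear and bilinear maps carry the Hilbert--Schmidt norm $|\cdot|$.

Let $K\subset\C^n$ be a subspace of dimension $m$, with a unitary basis $(e_i)$. It will be the tangent space of $Z(s)$. Each curvature depends on a \emph{direction} $v$, which is a $k$-tuple of unit vectors of $K$, and is the sum of $\hbc$ over a list of at most $m^2$ pairs of unit vectors:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|c|c}
\curv & v & \text{pairs} & k & q\\ \hline
\hbc & (X,Y) & (X,Y) & 2 & r\\
\hc & X & (X,X) & 1 & r\\
\ricci & X & (X,e_i),\ 1\leq i\leq m & 1 & rm\\
\scal & \text{empty tuple} & (e_i,e_j),\ 1\leq i,j\leq m & 0 & \frac12rm(m+1)
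\end{array}
$$
For $T\in\sym(n,r)$, let $T[v]$ be the vector formed by the values of $T$ on these pairs. Its norm does not depend on the basis $(e_i)$.

The number $q$ in the last column is the rank of the linear map $T\mapsto T[v]$, for every $v$. In the first two rows, take $T=(\lambda\otimes\lambda)u$, where $u\in\C^r$ is arbitrary and the linear form $\lambda$ vanishes on no entry of $v$. In the third row, choose $e_1=X$; then $T[v]$ is the first row of an arbitrary symmetric $m\times m$ matrix with entries in $\C^r$. In the fourth row it is the whole matrix. In all cases, the exponent of Theorem~\ref{main} is
$$\kappa=q-k(m-1).$$

For $\epsilon>0$, define
$$\mathcal C_\epsilon:=\left\{(S,T)\in L(\C^n,\C^r)\times\sym(n,r),\ S\text{ is onto and }|T[v]|\leq\epsilon|S|\text{ for some direction $v$ in }\ker S\right\}.$$
This set is a cone, that is, it is invariant under positive dilations.

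\begin{lemma}\label{net}
For $0<\epsilon\leq1$, the intersection of $\mathcal C_\epsilon$ with the unit ball has volume at most $C\epsilon^{2\kappa}$.
\end{lemma}

\begin{proof}
By Fubini, it suffices to fix a surjective $S$ with $|S|\leq 1$, and to bound the volume of
$$A:=\{T,\ |T|\leq1\text{ and }|T[v]|\leq\epsilon\text{ for some direction $v$ in }\ker S\}.$$
By unitary invariance we may assume that $\ker S=\C^m\times\{0\}$.

The compact manifold $\C\mathbb P^{m-1}$ has real dimension $2(m-1)$. Hence there is a set $N$ of at most $C\epsilon^{-2(m-1)}$ unit vectors of $\ker S$ such that every unit vector of $\ker S$, once multiplied by a suitable phase, lies within $\epsilon$ of $N$. Phases do not affect $|T[v]|$. When $|T|\leq 1$, moving the entries of $v$ by at most $\epsilon$ moves $T[v]$ by at most $2\epsilon$. Therefore
$$A\subset\bigcup_{v\in N^k}\{T,\ |T|\leq1\text{ and }|T[v]|\leq3\epsilon\}.$$
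The $q$-th largest singular value of $T\mapsto T[v]$ is positive and continuous in $v$, so it is bounded below on the compact set of all directions. The condition $|T[v]|\leq3\epsilon$ thus confines $q$ coordinates of $T$, in a suitable unitary basis, to discs of radius $C\epsilon$. Each set of the union then has volume at most $C\epsilon^{2q}$, and $\vol A\leq C\epsilon^{2q-2k(m-1)}$.
\end{proof}

\section{An inequality for the curvatures}

We first fix local coordinates. There is $\rho>0$ such that every $x\in M$ is the center of a holomorphic chart $\{|z|<2\rho\}$, equipped with a holomorphic frame of $E$ and a holomorphic frame $e$ of $L$, with the following properties.
\begin{itemize}
\item The metrics $g$ and $h^E$ are standard at $z=0$, and within a factor $2$ of the standard ones on the chart. The Christoffel symbols of $g$ at $0$ are bounded by $C$.
\item On the chart, $\exp(-4|z|^2)\leq|e|^2_h\leq\exp(-3|z|^2)$.
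\end{itemize}
Indeed, start from a finite trivializing atlas, and make $g$ and $h^E$ standard at $x$ by an affine change of coordinates and a constant change of frame. By~\eqref{omega} and Taylor's formula, the given frame $e_0$ of $L$ satisfies $\log|e_0|_h^2=2\Re Q(z)-\pi|z|^2+O(|z|^3)$, where $Q$ is a holomorphic polynomial of degree at most $2$. Take $e=\exp(-Q)e_0$, and $\rho$ small. All bounds are uniform in $x$ because $M$ is compact.

Let $s$ be a smooth section of $E\otimes L^d$ which is holomorphic on $\{|z|<\rho\}$, and let $f$ be the $\C^r$-valued function representing it in these frames. We set $f_d(w):=d^{-n/2}f(w/\sqrt d)$ and define the \emph{rescaled $2$-jet}
\begin{equation}\label{defjet}
j_xs=(F,S,T):=\left(f_d(0),Df_d(0),D^2f_d(0)\right)\in W:=\C^r\times L(\C^n,\C^r)\times\sym(n,r).
\end{equation}

\begin{lemma}\label{gauss}
There exists $C_0>0$ with the following property. Let $a>0$, and let $s\in H_d$ vanish transversally at $x$. If $\curv_{Z(s)}\geq-a$ in some direction at $x$, then $(S,T)\in\mathcal C_\epsilon$, where $\epsilon^2=(a+C_0)/d$.
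\end{lemma}

\begin{proof}
Let $\sigma$ be the second fundamental form of $Z=Z(s)$, and let $X,Y\in T_xZ=\ker S$ be unit vectors. The Gauss equation for complex submanifolds~\cite{GK} reads
$$\hbc_Z(X,Y)=\hbc_M(X,Y)-2|\sigma(X,Y)|^2.$$
Extend $Y$ to a vector field tangent to $Z$. Differentiating $Df(Y)=0$ along $X$ gives $D^2f(X,Y)=-Df(D_XY)$. Write the Levi-Civita connection as $\nabla_XY=D_XY+\Gamma(X,Y)$. The normal part of $\nabla_XY$ is $\sigma(X,Y)$, and $Df$ kills its tangent part. After rescaling, we get
$$\sqrt d\;T(X,Y)=S\big(\Gamma(X,Y)-\sigma(X,Y)\big).$$
Consequently,
$$d\,\frac{|T(X,Y)|^2}{|S|^2}\leq2|\Gamma(X,Y)|^2+2|\sigma(X,Y)|^2\leq C-\hbc_Z(X,Y).$$
Summing over the pairs attached to a direction $v$ yields $d\,|T[v]|^2/|S|^2\leq C_0-\curv_Z(v)$, with $C_0=m^2C$.
\end{proof}

\section{Peak sections and the density of the 2-jet}

We use H\"ormander's $L^2$ estimate in its simplest form, see~\cite[Th\'eor\`eme 4.1]{Demailly}. Let $V\to M$ be a Hermitian holomorphic vector bundle such that the curvature of $V\otimes K_M^{-1}$ is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano. Then every $\bar\partial$-closed $V$-valued $(0,1)$-form $\alpha$ can be written $\bar\partial u$ with $\|u\|\leq C\|\alpha\|$, where $C$ is independent of $V$. Since $L$ is positive, this applies to $V=E\otimes L^d$ for $d$ large. If $\Pi$ is the orthogonal projection onto $H_d$, every smooth section $t$ therefore satisfies
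\begin{equation}\label{horm}
\|t-\Pi t\|\leq C\|\bar\partial t\|.
\end{equation}

\begin{lemma}\label{jet}
For $d$ large and every $x\in M$, the random vector $j_xs$ has a density $p_x$ on $W$, and
$$\forall \xi\in W,\qquad p_x(\xi)\leq Ce^{-|\xi|^2/C}.$$
\end{lemma}

\begin{proof}
Let $j_x^*$ be the adjoint of $j_x:H_d\to W$. The vector $j_xs$ is a centered complex Gaussian with covariance $2j_xj_x^*$, in a space of fixed dimension. It suffices to bound the eigenvalues of this covariance above and below, that is, to prove that $1/C\leq\|j_x^*\xi\|\leq C$ for every unit vector $\xi\in W$.

Let $u$ be a smooth section, represented on $\{|z|<\rho\}$ by a holomorphic function $f$. On the ball $\{|z|<1/\sqrt d\}$ we have $|e|_h^{2d}\geq\exp(-4)$, so Cauchy's inequality gives
\begin{equation}\label{cauchy}
|j_xu|^2\leq C\int_{|w|<1}|f_d(w)|^2\,\dd w=C\int_{|z|<1/\sqrt d}|f(z)|^2\,\dd z\leq C\|u\|^2.
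\end{equation}
This proves the upper bound.

For the lower bound, let $P:\C^n\to\C^r$ be the polynomial of degree at most $2$ whose $2$-jet at $0$ is $\xi$. Fix a cut-off function $\chi$ with compact support in $\{|z|<2\rho\}$ and equal to $1$ on $\{|z|\leq\rho\}$. Let $t$ be the smooth section represented by $d^{n/2}\chi(z)P(\sqrt d\,z)$. Then $j_xt=\xi$, and the change of variables $w=\sqrt d\,z$ gives
$$\|t\|^2\leq C\int_{\C^n}|P(w)|^2e^{-3|w|^2}\,\dd w\leq C,\qquad
\|\bar\partial t\|^2\leq C\int_{|w|\geq\rho\sqrt d}|P(w)|^2e^{-3|w|^2}\,\dd w.$$
The last integral tends to $0$ as $d\to\infty$, uniformly in $\xi$. By~\eqref{cauchy} applied to $u=t-\Pi t$, and by~\eqref{horm}, we get $|\xi-j_x\Pi t|\leq\frac12$ for $d$ large. Hence
\[\tfrac12\leq|\langle j_x\Pi t,\xi\rangle|=|\langle\Pi t,j_x^*\xi\rangle|\leq\|t\|\,\|j_x^*\xi\|\leq C\|j_x^*\xi\|.\qedhere\]
\end{proof}

\section{Proof of the main results}

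We recall the Kac--Rice formula, see~\cite[Chapter 6]{AW} and~\cite[Theorem 5.3]{Letendre}; it is the coarea formula applied to the two projections of $\{(s,x),\ s(x)=0\}$. Assume that the Gaussian vector $s(x)$ has a density $p_{s(x)}$ for every $x\in M$. Then $s$ almost surely vanishes transversally, and for every Borel function $\Phi\geq0$ on $H_d\times M$,
\begin{equation}\label{KR}
\mathbb E\int_{Z(s)}\Phi(s,x)\,\dd\!\vol(x)=\int_M\mathbb E\left[\Phi(s,x)\det\big(\nabla s(x)\nabla s(x)^*\big)\,\big\vert\,s(x)=0\right]p_{s(x)}(0)\,\dd\!\vol(x).
\end{equation}
At a zero of $s$, the derivative $\nabla s(x)$ is complex linear and independent of the connection. The complex determinant above is its real normal Jacobian.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d$ be large and $\epsilon^2=(a+C_0)/d$. We may assume that $\epsilon\leq1$, since otherwise the estimate is trivial for any $C\geq\max(1,C_0)$. Let $B(s)\subset Z(s)$ be the set of transverse zeros at which $\curv_{Z(s)}\geq-a$ in some direction. By Lemma~\ref{jet}, we may apply~\eqref{KR} to $\Phi(s,x)=\mathbf 1_{x\in B(s)}$.

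Fix $x\in M$. By~\eqref{defjet}, we have $s(x)=d^{n/2}F$, and $\nabla s(x)=d^{(n+1)/2}S$ when $F=0$. Passing to these variables produces a factor $d^{-nr}$ from the density and a factor $d^{(n+1)r}$ from the determinant. By Lemmas~\ref{gauss} and~\ref{jet}, the integrand on the right of~\eqref{KR} is therefore at most
$$d^r\int_{\mathcal C_\epsilon}\det(SS^*)\,p_x(0,S,T)\,\dd S\,\dd T\leq Cd^r\int_{\mathcal C_\epsilon}|\zeta|^{2r}e^{-|\zeta|^2/C}\,\dd\zeta,$$
where $\zeta=(S,T)$. This is the integral of a fixed integrable radial function over a cone. In polar coordinates, it equals a constant times the volume of the intersection of the cone with the unit ball. Lemma~\ref{net} and integration over $M$ now give
$$\mathbb E\left[\vol B(s)\right]\leq Cd^r\epsilon^{2\kappa}.$$

If $s$ vanishes transversally, then $Z(s)$ is Poincar\'e dual to $c_r(E\otimes L^d)=\sum_{i=0}^r d^{r-i}c_i(E)[\omega]^{r-i}$. By Wirtinger's theorem,
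$$\vol Z(s)=\int_{Z(s)}\frac{\omega^m}{m!}=\frac{d^r}{m!}\int_M\omega^n+O(d^{r-1})\geq\frac{d^r}C,$$
where the error term does not depend on $s$. We conclude that
\[1-\mathbb E\left[\density(\curv_{Z(s)}<-a)\right]=\mathbb E\left[\frac{\vol B(s)}{\vol Z(s)}\right]\leq C\left(\frac{a+C_0}{d}\right)^\kappa.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
By Markov's inequality and Theorem~\ref{main} with $a=d^{1-\theta}$, the event in (1) fails with probability $O(d^{\eta-\theta\kappa})$. For (2), the nonnegative variables $1-\density(\curv_{Z(s_d)}<-1)$ have expectation $O(d^{-\kappa})$. Their sum over $d\geq d_0$ is thus almost surely finite, so they tend to $0$.
\end{proof}

\end{document}
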